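\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Turning the pair momentum of the FFLO state perpendicular to a 1D periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 1D periodic potential singles out a direction for the pair momentum of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state in a spin-imbalanced 3D Fermi gas. Numerical minimization of the saddle-point free energy has indicated that this momentum lies parallel to the potential at low density (FFLO-P) and skewed at high density (FFLO-S). Here we treat the same free energy analytically and prove that the high-density phase is a third state, with a momentum exactly transverse to the potential (FFLO-T). Above a finite chemical potential, neither FFLO-P nor FFLO-S is the ground state at any imbalance. For open Fermi surfaces and any interaction strength, we show that the leading pairing instability is parallel if and only if the imbalance chemical potential does not exceed the tunneling energy $\delta$. The tilt that follows has a universal slope. At weak coupling, the skewed state occupies only a stretch of the phase boundary of length $\delta$ in the chemical potential, at the end of which the pair momentum jumps into the transverse plane. The parallel and transverse instability lines are obtained in closed form.
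\end{abstract}

\maketitle

\section{Introduction}

Ultracold Fermi gases have made it possible to test how a superfluid responds to unequal populations of its two spin components. A Bardeen-Cooper-Schrieffer (BCS) state tolerates only a limited difference between the two chemical potentials \cite{CC}, and its breakdown has been observed in trapped gases \cite{exp}. Fulde and Ferrell \cite{FF} and Larkin and Ovchinnikov \cite{LO} predicted that pairing can persist beyond this limit if the pairs carry momentum. In three dimensions (3D) this FFLO state fills only a thin part of the phase diagram \cite{SR}. Much effort has therefore gone into lattices and reduced dimensions, where the two Fermi surfaces can be matched more closely \cite{Liao,review}.

One such proposal is to place a 3D gas in a one-dimensional (1D) periodic potential. It was first studied with the FFLO wave vector parallel to the potential \cite{DKT,DWT0}. Devreese, Wouters and Tempere \cite{DWT} then freed the direction and found numerically that, at high density, the parallel state (FFLO-P) gives way to a skewed state (FFLO-S). Their list of competing states contains none with a purely transverse wave vector. For a single two-dimensional (2D) layer, the FFLO state is well understood at weak coupling \cite{2Dweak}, and its instability line is known analytically at any coupling \cite{Conduit,Sheehy}. For layered superconductors, the role of Fermi surface nesting has been emphasized by Shimahara \cite{nesting}, and modulation along the stacking axis has been analyzed in detail by Song and Koshelev \cite{SK}. To our knowledge, the minimization over all directions has not been carried out analytically for coupled layers.

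In this paper we carry out that minimization and show that the picture of Ref.~\cite{DWT} changes at high density. The skewed state exists, but it is an intermediate phase between FFLO-P and a transverse state, which we call FFLO-T. In section \ref{sec:sp} we write the free energy as an average over 2D layers and obtain two exact identities. In section \ref{sec:inst} we determine the leading instability of the normal state, and in section \ref{sec:pd} we construct the phase diagram. Section \ref{sec:mech} interprets the results in terms of Fermi surfaces, and section \ref{sec:concl} concludes. The proofs are given in the appendices.

\section{Saddle-point treatment\label{sec:sp}}

We use the model and the variational state of Ref.~\cite{DWT}, in units $\hbar=2m=1$ and with scattering length $a_s=-1$. The dispersion is $\varepsilon=k_\perp^2+\delta(1-\cos\kappa)$, where $\kappa=\pi k_z/Q_L$ and $Q_L$ is the wave vector of the potential. The chemical potentials of the two species are $\mu\pm\zeta$, with $\zeta\geq0$. The pair field is a plane wave of amplitude $\Delta$ and wave vector $(\mathbf Q_\perp,Q_z)$. By symmetry it is enough to consider $Q=|\mathbf Q_\perp|$ and $q=\pi Q_z/Q_L\in[0,\pi]$. We abbreviate
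\begin{equation}
\bar\mu=\mu-\delta,\qquad \nu_0=\mu-2\delta,\qquad b=\delta\sin\frac q2,\qquad c=\delta\cos\frac q2 .
\end{equation}
At zero temperature the saddle-point free energy per volume is \cite{DWT}
\begin{equation}
\Omega=-\int\frac{d\mathbf k}{(2\pi)^3}\left[\max(E,|\zeta_{\mathbf k}|)-\xi-\frac{\Delta^2}{2\varepsilon}\right]+\frac{\Delta^2}{8\pi},
\label{Omega}
\end{equation}
with $\xi=k_\perp^2-M$, $E=\sqrt{\xi^2+\Delta^2}$, $\zeta_{\mathbf k}=h+\mathbf k_\perp\cdot\mathbf Q_\perp$ and
\begin{equation}
\nu=\bar\mu+c\cos\kappa,\qquad h=\zeta-b\sin\kappa,\qquad M=\nu-Q^2/4 .
\label{layer}
\end{equation}
Each value of $\kappa$ thus labels a 2D gas, which we call a layer, with chemical potentials $\nu\pm h$. Throughout, ``ground state'' means a global minimum of (\ref{Omega}) over $(\Delta,Q,q)$, and $\langle\cdots\rangle$ is the uniform average over the angles that appear.

We differentiate (\ref{Omega}) with respect to $\Delta^2$ and use $\langle\ln(1-\cos\kappa)\rangle=-\ln2$. Relative to the normal state this gives
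\begin{equation}
\Omega-\Omega_N=\mathcal N\int_0^{\Delta^2}d\Delta'^2\left[F(\Delta',Q,q)-\ln\varepsilon_0\right],\qquad
\varepsilon_0=\frac\delta2\,e^{-\pi/Q_L},
\label{OF}
\end{equation}
where $\mathcal N=Q_L/8\pi^2$ and $F=\langle f\rangle$ is the average over $\kappa$ of
\begin{equation}
f=\lim_{\Lambda\to\infty}\left[\ln\Lambda-\int_{k_\perp^2<\Lambda}\frac{d\mathbf k_\perp}{\pi}\,\frac{\Theta(E-|\zeta_{\mathbf k}|)}{E}\right].
\label{f}
\end{equation}
The interaction strength enters only through $\varepsilon_0$. Appendix \ref{app:layer} shows that $f$ is nondecreasing in $|h|$ and that, for all parameters,
\begin{equation}
f\geq\ln(Q^2/4).
\label{lower}
\end{equation}

The following average will appear repeatedly:
\begin{equation}
G(h,R)=\langle\ln|h+R\cos\theta|\rangle=
\begin{cases}
\ln\left[\left(|h|+\sqrt{h^2-R^2}\right)/2\right], & R\leq|h|,\\
\ln(R/2), & R\geq|h|.
\end{cases}
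\label{G}
\end{equation}
It satisfies $G\geq\ln(R/2)$. It also satisfies $G\geq\ln(|h|/2)$, with equality only at $R=|h|$. At $\Delta=0$ one recovers the known pair susceptibility of a 2D gas \cite{Conduit,Sheehy}, in the form
\begin{equation}
f=2G\big(h,Q\sqrt M\big)-\ln M\qquad(|h|<\nu,\ \ Q^2<2\nu).
\label{f0}
\end{equation}

Our first identity removes the variation of $h$ from layer to layer. Suppose that both Fermi surfaces are open, $\zeta<\nu_0$, and that $Q^2<2\nu_0$. Then
\begin{equation}
F(0,Q,q)=2\big\langle G\big(\zeta,R(\varphi)\big)\big\rangle-\ln\alpha^2,\qquad
\alpha^2=\tfrac12\Big(M_0+\sqrt{M_0^2-c^2}\Big),
\label{mix}
\end{equation}
where $M_0=\bar\mu-Q^2/4$ and $R(\varphi)\geq0$ is constructed in appendix \ref{app:inst}. The lattice therefore acts as a mixture of 2D gases that all have the same imbalance $\zeta$. For $\bar\mu\to\infty$ at fixed $a=Q\sqrt{\bar\mu}$, this reduces to the classical addition rule
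\begin{equation}
a\cos\theta+b\cos\kappa\ \text{ has the same distribution as }\ |a+be^{i\varphi}|\cos\theta ,
\label{add}
\end{equation}
which follows by substituting $\kappa=\theta+\varphi$. Equation (\ref{mix}) is its exact counterpart at finite density.

The second identity holds at finite $\Delta$. Direct differentiation, including the delta functions at $E=|\zeta_{\mathbf k}|$, gives
\[
\left(\partial_{\zeta_{\mathbf k}}^2-\partial_\xi^2\right)\max(E,|\zeta_{\mathbf k}|)=4\Delta^2\partial_{\Delta^2}^2\max(E,|\zeta_{\mathbf k}|),
\]
and the left side vanishes for $\Delta=0$. The layer energy $w=\int_0^{\Delta^2}f\,d\Delta'^2$ therefore obeys $(\partial_h^2-\partial_\nu^2)w=4\Delta^2\partial f/\partial\Delta^2$. Let $\langle\cdots\rangle_D$ be the average over the points $(\nu,h)=(\bar\mu+cX,\zeta+bY)$ with $(X,Y)$ uniform in the unit disk. The layers (\ref{layer}) form the boundary of this set, so Green's theorem gives $\partial\langle w\rangle/\partial b^2=\frac14\langle\partial_h^2w\rangle_D$ and $\partial\langle w\rangle/\partial c^2=\frac14\langle\partial_\nu^2w\rangle_D$. Since $b^2+c^2=\delta^2$, we obtain the sum rule
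\begin{equation}
\frac{\partial\Omega}{\partial b^2}=\mathcal N\Delta^2\left\langle\frac{\partial f}{\partial\Delta^2}\right\rangle_D .
\label{sum}
\end{equation}
Momentum along the potential thus costs energy whenever the layers are, on average, stiff against a change of the gap.

\section{Results and discussion}

\subsection{The competing instabilities of the normal state\label{sec:inst}}

We distinguish three FFLO states:
\begin{equation}
\left\{
\begin{array}{l}
\text{FFLO-P}:\ Q_z\neq0,\ Q=0\\
\text{FFLO-S}:\ Q_z\neq0,\ Q\neq0\\
\text{FFLO-T}:\ Q_z=0,\ Q\neq0
\end{array}\right.
\end{equation}
By (\ref{OF}), the normal state is unstable when $\min F(0,Q,q)<\ln\varepsilon_0$. We call the global minimizer of $F(0,Q,q)$ the leading instability. It does not depend on the interaction strength. Because the quadratic part of the free energy is diagonal in the wave vector, it also applies to superpositions of plane waves. In this subsection we assume open Fermi surfaces, $0<\zeta<\nu_0$. Statements (i)--(iv) are proved in appendix \ref{app:inst}.

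(i) For $\zeta\leq\delta$ the leading instability is unique and parallel:
\begin{equation}
Q=0,\qquad \delta\sin\frac{\pi Q_z}{2Q_L}=\zeta,\qquad
F_P=\ln\frac{\zeta^2}{2\big(\bar\mu+\sqrt{\bar\mu^2-\delta^2+\zeta^2}\big)} .
\label{P}
\end{equation}
For $\zeta>\delta$ the leading instability is never parallel.

(ii) For $\zeta$ slightly above $\delta$, at any $\bar\mu>2\delta$, it is skewed. It has $Q_z=Q_L$ exactly, as observed numerically in Ref.~\cite{DWT}. To leading order in $\zeta-\delta$,
\begin{equation}
Q\simeq s_*\frac{\zeta-\delta}{\sqrt{\bar\mu}},\qquad
F_S-\ln\frac{\zeta^2}{4\bar\mu}\simeq2\Phi_*\sqrt{\frac{2(\zeta-\delta)}{\delta}} .
\label{S}
\end{equation}
The constants $s_*\approx1.533$ and $\Phi_*\approx0.844$ are the position and the value of the minimum of $\Phi(s)=\langle(1+s\cos\varphi)_+^{1/2}\rangle$, where $x_+=\max(x,0)$.

(iii) For $4\delta\leq\zeta\leq\bar\mu/4$ it is unique and transverse:
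\begin{equation}
Q_z=0,\qquad Q=Q_T=\sqrt{\nu_0+\zeta}-\sqrt{\nu_0-\zeta},\qquad F_T=\ln(Q_T^2/4).
\label{T}
\end{equation}

(iv) For $\bar\mu\gg\delta$, the remaining range $\delta<\zeta<4\delta$ contains only the branches (\ref{S}) and (\ref{T}). The skewed branch leads below, and the transverse branch above,
\begin{equation}
\zeta_*=\delta+\frac{1+o(1)}{8\Phi_*^2}\,\frac{\delta^3}{\bar\mu^2}\approx\delta+0.176\,\frac{\delta^3}{\bar\mu^2}.
\label{zstar}
\end{equation}
At this point $Q_z$ jumps from $Q_L$ to zero. The transverse state therefore takes over almost as soon as the parallel state is lost.

\subsection{The phase diagram in the $(\mu,\zeta)$ plane\label{sec:pd}}

Setting $F_P$ and $F_T$ equal to $\ln\varepsilon_0$ gives the instability lines
\begin{align}
\zeta_P^2&=2\varepsilon_0\left[\bar\mu+\varepsilon_0+\sqrt{(\bar\mu+\varepsilon_0)^2-\delta^2}\right],\\
\zeta_T^2&=4\varepsilon_0(\mu-2\delta-\varepsilon_0).
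\label{zT}
\end{align}
The second has the form of the 2D line \cite{Conduit,Sheehy}, evaluated for the layer at the edge of the Brillouin zone. Along it $Q=2\sqrt{\varepsilon_0}$, independently of the density. By (iii), it is the true instability line at least for $\mu\geq\max(2\delta+\varepsilon_0+4\delta^2/\varepsilon_0,\ \delta+64\varepsilon_0)$.

For $\varepsilon_0<\delta/8$, the parallel line reaches $\zeta=\delta$ with open Fermi surfaces. It ends there, at exactly
\begin{equation}
\mu_P=\delta+\frac{\delta^2}{4\varepsilon_0}.
\end{equation}
At weak coupling, $\varepsilon_0\ll\delta$, statements (i)--(iv) give the whole instability line $\zeta_c(\mu)$ for open Fermi surfaces:
\begin{equation}
\left\{
\begin{array}{lll}
\text{FFLO-P}, & \mu\leq\mu_P: & \zeta_c=\zeta_P\\
\text{FFLO-S}, & \mu_P<\mu<\mu_*:\quad & \zeta_c-\delta\simeq\delta\,(\mu-\mu_P)^2/(8\Phi_*^2\bar\mu^2)\\
\text{FFLO-T}, & \mu>\mu_*: & \zeta_c=\zeta_T
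\end{array}\right.
\label{line}
\end{equation}
with $\mu_*=\mu_P+\delta\,[1+o(1)]$. The skewed state thus appears on a plateau of length $\delta$.

An instability can be preempted by a first-order transition, so these results do not yet identify the ground state. In appendix \ref{app:gs} we minimize over the amplitude as well. Let $\Delta_0=2\sqrt{\varepsilon_0\bar\mu}$, which is the BCS gap at high density. We obtain two further statements.

(v) For any $\delta$ and $\varepsilon_0$ there is a $\mu_0$ such that, for $\mu>\mu_0$ and all $\zeta$, every paired ground state has $Q_z=0$ exactly. The ground state is paired if and only if $\zeta<\zeta_T$, and $\Delta$ vanishes continuously at $\zeta_T$. For any fixed $r>1/\sqrt2$ and sufficiently large $\mu$, the ground state is FFLO-T throughout $r\Delta_0<\zeta<\zeta_T$, where $\zeta_T/\Delta_0\to1$.

(vi) There is a universal constant $\gamma_1<1$ with the following property. Fix $0<\tau<1$ and $\gamma_1<\gamma<1$, and take $\mu=\mu_P+\tau\delta$ and $\zeta=\delta+\gamma(\zeta_c-\delta)$. For sufficiently small $\varepsilon_0/\delta$, the ground state is FFLO-S.

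Statement (vi) proves the existence of the skewed ground state, which was previously known only numerically. Statement (v) is our main result. It confines both FFLO-P and FFLO-S to $\mu\leq\mu_0$, and it fixes the boundary of the normal phase exactly beyond that point.

\subsection{The mechanism that selects the direction\label{sec:mech}}

The results have a simple interpretation in terms of nesting \cite{nesting}. The two Fermi surfaces are coaxial corrugated cylinders, each with a bulge and a waist. For $\zeta\leq\delta$, the translation (\ref{P}) along the axis makes them touch along a complete ring, and statement (i) says that no other translation does better.

For $\zeta>\delta$, even the largest translation $Q_z=Q_L$ leaves a gap $\zeta-\delta$ at this ring. The skewed state displaces the ring sideways by $s_*$ times the gap, so that the surfaces cut each other. This reduces the cost of the gap only by the factor $\Phi_*$, and the cost still grows as $\sqrt{\zeta-\delta}$.

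At $Q_z=0$, on the other hand, bulge faces bulge and waist faces waist. The radial distance between the surfaces then varies along the axis only by a fraction of order $\delta/\bar\mu$. A transverse translation by the largest distance, $Q_T$, brings every layer into contact. Its cost is only $\delta/\bar\mu$, which explains why the transverse state wins so soon.

This has a consequence for detection. The momentum of FFLO-P can coincide with a Bragg peak of the potential \cite{DWT}. The momentum of FFLO-T lies entirely in the transverse plane, where the potential produces no such peaks. The results depend on $\mu$ only through $\mu/\delta$, so a deep lattice can reach the transverse regime while $\mu$ stays below the second Bloch band.

\section{Conclusion\label{sec:concl}}

We have determined analytically the direction of the FFLO wave vector in a 3D Fermi gas with a 1D periodic potential. The leading instability is parallel precisely for $\zeta\leq\delta$, then tilts with a universal slope, and finally jumps into the transverse plane. At high density, the transverse state is the only FFLO ground state.

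As in Ref.~\cite{DWT}, the ground-state results refer to a single band and a single plane wave at the saddle-point level. Crystalline pair fields may have lower energy inside the paired region, as they do in 2D \cite{2Dweak,Toniolo}. Our proof gives no numerical value for $\mu_0$. We have not classified the instabilities for closed Fermi surfaces, for $\zeta>\max(\delta,\bar\mu/4)$ away from the tilt threshold, or across the whole range $\delta<\zeta<4\delta$ at moderate $\mu/\delta$.

\appendix

\section{Analytic treatment of a single layer\label{app:layer}}

Let $x=k_\perp^2$, $h\geq0$ and $Q,\Delta>0$. Without the step function the integral in (\ref{f}) is elementary, so that
\begin{equation}
f=\ln\frac{Q_c^2}{4}+\int_{E<|\zeta_{\mathbf k}|}\frac{d\mathbf k_\perp}{\pi E},\qquad Q_c^2=2\left(\sqrt{M^2+\Delta^2}-M\right).
\label{blocked}
\end{equation}
At given $x$, the fraction of angles with $E<|\zeta_{\mathbf k}|$ is $\pi^{-1}\sum_\pm\arccos[(E\pm h)/Q\sqrt x]$, with the arguments clipped to $[-1,1]$. Hence $\partial_hf=\omega(h)-\omega(-h)$, where
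\begin{equation}
\omega(h)=\frac1\pi\int\frac{dx}{E\sqrt{Q^2x-(E-h)^2}}
\label{omega}
\end{equation}
and the integral runs over the range where the radicand is positive.

Substitute $x=M+\Delta(y-1/y)/2$ and define the quartic
\[
p(y)=y^2\left\{Q^2x-\left[\Delta(y+1/y)/2-h\right]^2\right\},
\]
which is negative at $0$ and at $\pm\infty$. Then $\omega(h)$ and $\omega(-h)$ are the integrals of $1/\pi\sqrt p$ over the parts of $y>0$ and $y<0$ where $p>0$. Let
\begin{equation}
h_*=\max_x\left(Q\sqrt x-E\right).
\end{equation}
For $h>h_*$ we have $\omega(-h)=0$. For $h<h_*$, $p$ is positive on exactly one interval of each half-line. A loop around one interval can be deformed into a loop around the other, so the two integrals are equal and $\partial_hf=0$.

At $h=0$, the integral in (\ref{blocked}) vanishes for $Q\leq Q_c$, which is equivalent to $h_*\leq0$. For $Q>Q_c$, its derivative with respect to $Q^2$ at fixed $M$ is $(\pi Q^2)^{-1}\int dx\,(Q^2x-E^2)^{-1/2}=1/Q^2$. Therefore
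\begin{equation}
f=\ln\frac{\max(Q^2,Q_c^2)}{4}+\int_{\max(h_*,0)}^{h}\omega(h')\,dh',
\label{master}
\end{equation}
where the integral is absent for $h\leq h_*$. This proves (\ref{lower}) and the monotonicity in $|h|$.

Now let $M>0$ and $a=Q\sqrt M$. Near $\xi=0$, the fraction of angles with $|\zeta_{\mathbf k}|<E$ is at most a constant times $[E/\max(a,|h|)]^{1/2}$. The integrand of (\ref{f}) is thus dominated by a multiple of $|\xi|^{-1/2}$, uniformly in $\Delta$, and $f$ is continuous at $\Delta=0$. Under the conditions of (\ref{f0}) we then have $h_*=a$. For $h>a$, the ranges $\xi>0$ and $\xi<0$ each contribute $(h^2-a^2)^{-1/2}$ to (\ref{omega}). Integrating over $h$ gives (\ref{f0}).

The same domination gives the high-density limit
\begin{equation}
f+\ln M\to2\langle G(h+a\cos\theta,\Delta)\rangle=2\langle\ln|h+a\cos\theta+\Delta\cos\varphi|\rangle\qquad(M\to\infty),
\label{limit}
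\end{equation}
locally uniformly in $(h,a,\Delta)\neq0$. By scaling, $f+\ln M-2\ln\max(|h|,a,\Delta)$ stays bounded. The limit may therefore be taken under the integral over $\Delta'^2$ and, for $\zeta>0$, under the average over $\kappa$.

\section{Analytic treatment of the instabilities\label{app:inst}}

In this appendix $F=F(0,Q,q)$ and $0<\zeta<\nu_0$. Since $\nu\pm h=\bar\mu\pm\zeta+\delta\cos(\kappa\pm q/2)$, every layer has $|h|<\nu$. The momentum $Q_T$ satisfies $Q_T^2(\nu_0-Q_T^2/4)=\zeta^2$ and $Q_T^2<2\nu_0$. By (\ref{f0}), $F=F_T$ at $(Q,q)=(Q_T,0)$. By (\ref{lower}), every minimizer then has $Q\leq Q_T$, and we may use (\ref{f0}) in all layers.

\subsection{The mixture identity}

Let $Z=b\sin\kappa+Q\sqrt M\cos\theta$, with $M=M_0+c\cos\kappa$. Averaging (\ref{f0}) gives
\begin{equation}
F=2\langle\ln|\zeta-Z|\rangle-\ln\alpha^2 .
\label{FZ}
\end{equation}
For $Q=0$, (\ref{mix}) holds with $R=b$. For $Q>0$, define
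\begin{equation}
\mathcal R(s)=\left(Q^2+\frac{b^2}{s}\right)\left(M_0+s+\frac{c^2}{4s}\right)=\frac{Q^2}{s^2}\prod_{i=1}^3(s+s_i),
\end{equation}
with $s_1=\alpha^2$, $s_2=M_0-\alpha^2$ and $s_3=b^2/Q^2$. The odd moments of $Z$ vanish. For the even ones we use $\langle\sin^{2j}\kappa\cos^{2l}\kappa\rangle=(2j)!\,(2l)!/[4^{j+l}j!\,l!\,(j+l)!]$ and find
\begin{equation}
\langle Z^{2n}\rangle=\frac{(2n)!}{4^n}\sum_{j,l}\frac{b^{2j}Q^{2(n-j)}M_0^{\,n-j-2l}(c^2/4)^l}{j!\,l!\,(j+l)!\,(n-j)!\,(n-j-2l)!}
=\langle\cos^{2n}\theta\rangle\oint\frac{ds}{2\pi is}\,\mathcal R(s)^n .
\label{mom}
\end{equation}
The last equality follows by expanding both factors of $\mathcal R^n$ and collecting the constant term.

We now choose a contour on which $\mathcal R$ is real. Let $e_2=s_1s_2+s_1s_3+s_2s_3>0$ and $e_3=s_1s_2s_3$. For $s=\rho e^{i\varphi}$, the imaginary part of $\mathcal R$ vanishes if
\begin{equation}
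\rho^3-e_2\rho-2e_3\cos\varphi=0 .
\label{cubic}
\end{equation}
Since $s_1\neq s_2$, the inequality of arithmetic and geometric means gives $e_2^3>27e_3^2$. The largest root $\rho(\varphi)$ is therefore simple, positive, analytic and even in $\varphi$.

On this contour $\mathcal R$ is positive at $\varphi=0$, and it can vanish only at $\varphi=\pi$. Hence $\mathcal R=R(\varphi)^2$ with $R\geq0$. In $ds/is=d\varphi-i\,d\ln\rho$, the second term drops out by symmetry, so (\ref{mom}) states that $\langle Z^{2n}\rangle=\langle(R\cos\theta)^{2n}\rangle$. Bounded variables with equal moments have the same distribution. Inserting this in (\ref{FZ}) proves (\ref{mix}).

\subsection{The parallel state}

Let $\zeta\leq\delta$. We have $2\alpha^2\leq\bar\mu+\sqrt{\bar\mu^2-\delta^2+b^2}$, with equality only at $Q=0$. For $b\leq\zeta$, (\ref{mix}) and $G\geq\ln(\zeta/2)$ then give $F\geq F_P$. Equality holds only at $Q=0$, $b=\zeta$.

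For $b>\zeta$, write $M=|\alpha+\beta e^{i\kappa}|^2$ with $\beta^2=s_2$. A shift of $\theta$ turns $Z$ into $b\sin\kappa+Q\alpha\cos\theta+Q\beta\cos(\theta+\kappa)$. Averaging first over $\kappa$ and using $G\geq\ln(R/2)$, we find
\[
\langle\ln|\zeta-Z|\rangle\geq\big\langle\ln\big(|Q\beta e^{i\theta}-ib|/2\big)\big\rangle\geq\ln(b/2).
\]
Thus $F$ is at least the expression for $F_P$ with $\zeta$ replaced by $b$. That expression increases strictly with $b$, so $F>F_P$.

Finally, for $\zeta>\delta$, (\ref{f0}) gives $\partial F/\partial Q^2=\langle1/4\nu-\nu/2h^2\rangle<0$ at $Q=0$. This completes the proof of (i).

\subsection{The transverse state}

We prove a statement that contains (iii): if $4b\leq\zeta\leq\bar\mu/4$ and $\delta\leq\bar\mu/16$ at a minimizer, then this minimizer is $(Q_T,0)$. These conditions imply $Q_T^2\leq0.068\bar\mu$ and $M\geq0.92\bar\mu$.

Put $\ell(\kappa)=\ln(h/Q\sqrt M)$ and $L=\max\ell$. Then
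\begin{equation}
F=\ln(Q^2/4)+2\big\langle\operatorname{arccosh}e^{\ell_+}\big\rangle .
\end{equation}
The layer $\kappa=\pi+q/2$ has $h=\zeta+b^2/\delta$ and $\nu=\nu_0+b^2/\delta$. Because $h<2M$, the value of $\ell$ in this layer increases with $b$. It follows that
\begin{equation}
L\geq\frac12\ln\frac{Q_T^2(\nu_0-Q_T^2/4)}{Q^2(\nu_0-Q^2/4)}\geq0.49\ln\frac{Q_T^2}{Q^2},
\label{L}
\end{equation}
where the first inequality is strict for $q\neq0$. At $Q=Q_T$ this gives $F>F_T$ unless $q=0$.

Now let $Q<Q_T$. The case $Q=0$ is excluded by the derivative computed above. If $\ell>0$ in every layer, then
\[
Q^2\frac{\partial F}{\partial Q^2}=1-\left\langle\frac{1-Q^2/4M}{\sqrt{1-Q^2M/h^2}}\right\rangle<0,
\]
since $h^2<2M^2$. At a minimizer, $\ell$ must therefore run from $0$ to $L$ and back. Its curvature is bounded by
\[
-\ell''\leq\frac{b}{\zeta+b}+\frac{\delta}{2\min M}<\lambda\equiv0.235,
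\]
and Taylor's theorem gives $\ell'^2\leq2\lambda(L-\ell)$. With $\operatorname{arccosh}e^\ell\geq\sqrt{2\ell}$ we obtain
\begin{equation}
\big\langle\operatorname{arccosh}e^{\ell_+}\big\rangle\geq\frac1\pi\int_0^L\frac{\sqrt{2\ell}\,d\ell}{\sqrt{2\lambda(L-\ell)}}=\frac{L}{2\sqrt\lambda}.
\end{equation}
Since $\sqrt\lambda<0.49$, (\ref{L}) gives $F>F_T$, which is a contradiction.

\subsection{The skewed state}

Let $\zeta>\delta$, $a=Q\sqrt{M_0}$ and $d=\zeta-b$, and suppose that $a$ and $d$ are small compared with $\delta$. With $s=bM_0\sigma/a$ and $g=c^2/4M_0^2$,
\[
\mathcal R=\left(a+\frac b\sigma\right)\left(a+b\sigma+\frac{ga^2}{b\sigma}\right).
\]
Equation (\ref{cubic}) gives $|\sigma|=1+O(ga/b)$. Hence $R=b+a\cos\varphi+O(a^2/b)$ and $\partial_bR=1+O(a^2/b^2)$, uniformly in $\bar\mu$. Furthermore,
\[
G(\zeta,R)=\ln(\zeta/2)+\sqrt{2(\zeta-R)_+/\zeta}+O(|\zeta-R|/\zeta),
\]
and $\ln\alpha^2=\ln\bar\mu+O[(a+d)/\delta]$. Inserting these in (\ref{mix}) yields
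\begin{equation}
F=\ln\frac{\zeta^2}{4\bar\mu}+2\sqrt{\frac{2d}{\zeta}}\,\Phi(a/d)+O\!\left(\frac{a+d}{\delta}\right).
\label{local}
\end{equation}
The second term is of order $\sqrt{(a+d)/\delta}$, so it dominates the remainder.

For $\cos\varphi\leq-1/2$ we have $0<\zeta-R\leq2(a+d)$, so that $\partial_RG\to-\infty$ there as $a+d\to0$. Elsewhere $\partial_RG\leq1/\zeta$, and $\partial_b\ln\alpha^2$ is bounded. Thus $\partial_bF<0$, and a minimizer in this region has $b=\delta$, that is, $Q_z=Q_L$.

It remains to minimize $\Phi$. On $[0,1]$ it is concave with $\Phi'(0)=0$, and hence decreasing. For $s>1$ put $k^2=(1+s)/2s$. In terms of the complete elliptic integrals $\mathsf K(k)$ and $\mathsf E(k)$,
\begin{equation}
\Phi=\frac{2\sqrt{2s}}{\pi}\left[\mathsf E-(1-k^2)\mathsf K\right],\qquad
\Phi'=\frac{2\mathsf E-\mathsf K}{\pi\sqrt{2s}} .
\end{equation}
The combination $2\mathsf E-\mathsf K$ is monotonic in $k$. Its zero is the classical value $k^2\approx0.8261$, with $\mathsf K\approx2.321$. This gives the unique minimum $s_*$, $\Phi_*$.

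At $\zeta=\delta$ the minimizer of $F$ is unique by (i). For $\zeta\downarrow\delta$, continuity therefore places all minimizers in the region just analyzed. This proves (ii).

For (iv), let $\bar\mu/\delta\to\infty$. By (\ref{limit}) and (\ref{add}),
\[
F+\ln\bar\mu\to2\langle G(\zeta,|a+be^{i\varphi}|)\rangle\geq\ln(\zeta^2/4),
\]
with equality only for $(a,b)=(\zeta,0)$ or $(0,\zeta)$. Since
\begin{equation}
F_T=\ln\frac{\zeta^2}{4\bar\mu}+\frac{\delta}{\bar\mu}+O(\delta^2/\bar\mu^2),
\label{FTexp}
\end{equation}
every minimizer approaches one of these two points. Near the first it is exactly (\ref{T}), by the previous subsection. Near the second, which requires $\zeta\to\delta$, it is (\ref{S}). Comparing (\ref{S}) with (\ref{FTexp}) gives (\ref{zstar}). Equating each of them to $\ln\varepsilon_0$ gives (\ref{line}).

\section{Analytic treatment of the ground state\label{app:gs}}

Consider any sequence of parameters with $\Delta_0/\bar\mu\to0$ and $\delta/\Delta_0$ bounded, together with ground states that have $\Delta>0$. We measure energies in units of $\Delta_0$ and put $a=Q\sqrt{\bar\mu}$.

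The condition $\Omega\leq\Omega_N$ and (\ref{lower}) give $Q^2\leq4\varepsilon_0$, so $a\leq1$. The gap equation $F=\ln\varepsilon_0$ and (\ref{blocked}) give $\Delta^2\leq4\varepsilon_0(\mu+\varepsilon_0)$. By (\ref{limit}) and (\ref{add}),
\begin{equation}
F-\ln\varepsilon_0\to F_\infty=2\big\langle\ln\big|2(\zeta+a\cos\theta+b\cos\kappa+\Delta\cos\varphi)\big|\big\rangle\geq\ln\zeta^2 .
\label{Finf}
\end{equation}
This excludes pairing at $\zeta=\delta+2$, and at all larger $\zeta$ by the monotonicity of $f$. We may therefore pass to a subsequence along which $\delta,\zeta,\Delta,a,b$ converge. The limit minimizes $W(\Delta,a,b)=\int_0^{\Delta^2}F_\infty\,d\Delta'^2$, and (\ref{add}) gives
\begin{equation}
W(\Delta,a,b)=\big\langle W_0(\Delta,|a+be^{i\varphi}|)\big\rangle,\qquad W_0(\Delta,R)=W(\Delta,R,0).
\label{Wmix}
\end{equation}

\subsection{Finite limiting gap}

Suppose that the limiting $\Delta$ is positive. This requires $\zeta<1$, because (\ref{Finf}) is strict for almost all $\Delta'$. By (\ref{Wmix}), the point $(\Delta,|a+be^{i\varphi}|)$ minimizes $W_0$ for every $\varphi$. Let $(\Delta,R)$ be such a minimizer, and write $F_0=\partial W_0/\partial\Delta^2$.

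If $R=0$, then $F_0$ decreases with the gap up to $\Delta=\zeta$, so the minimizer has $\Delta>\zeta$. For $\Delta\geq\zeta+R$ one finds
\[
W_0=\Delta^2(\ln\Delta^2-1)+2\zeta^2+R^2 .
\]
This is the BCS minimum. It is isolated in $R$ and has $\partial_\Delta F_0>0$.

If $R>0$, then $|R-\Delta|<\zeta<R+\Delta$. Indeed, $\partial_RW_0$ is positive for $\Delta\geq\zeta+R$ by the last formula, and for $R\geq\zeta+\Delta$, where $W_0=\Delta^2\ln R^2$. It is negative for $R+\Delta\leq\zeta$ by (\ref{G}). In the remaining region $F_0$ is smooth, and
\[
\partial_\zeta F_0=\frac{2\mathsf K(k)}{\pi\sqrt{R\Delta}},\qquad k^2=\frac{\zeta^2-(R-\Delta)^2}{4RΔ},
\]
so that $\partial_\zeta^2F_0>0$. As an average of a function of $\zeta+\Delta\cos\varphi$, $F_0$ satisfies
\[
\partial_\Delta^2F_0+\Delta^{-1}\partial_\Delta F_0=\partial_\zeta^2F_0 .
\]
A minimum requires $F_0=0$ and $\partial_\Delta F_0\geq0$. If $\partial_\Delta F_0$ vanished, then $\partial_\Delta^2F_0>0$ and $W_0$ would have an inflection point. Hence $\partial_\Delta F_0>0$. The same equation in the variable $R$ now gives $\partial_R^2W_0=\partial_\zeta^2W_0=2\Delta\,\partial_\Delta F_0>0$, so this minimum is also isolated in $R$.

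It follows that $|a+be^{i\varphi}|$ is constant, so $ab=0$ in the limit. If $b\to0$, all points in the average (\ref{sum}) tend to the same limit. There the integration region in (\ref{blocked}) is either empty or bounded by a regular curve in the $(\xi,\theta)$ plane. Hence $\partial f/\partial\Delta^2$ converges to $\partial F_0/\partial\Delta^2>0$. By (\ref{sum}), $\partial\Omega/\partial b^2>0$, and $b=0$ exactly far enough along the sequence.

\subsection{Vanishing limiting gap}

If $\Delta\to0$, then $\min W=0$, which requires $\zeta\geq1$. Dividing $\Omega-\Omega_N\leq0$ by $\Delta^2$ gives $F_\infty\leq0$ at $\Delta=0$. Thus $\zeta\to1$, and $(a,b)$ tends to $(1,0)$ or $(0,1)$. We show that $b=0$ exactly in the first case.

The definition of $h_*$ gives
\begin{equation}
h_*=Q\sqrt M-\Delta[1+o(1)],\qquad \partial_\Delta h_*\to-1,\qquad Q^2\partial_{Q^2}h_*\to\tfrac12 .
\label{hstar}
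\end{equation}
Define the excess $e(\kappa)=h-h_*$ and its maximum $e_m$. Both $e_m$ and $\lambda'=\max|e''|\leq b+O(\delta/\bar\mu)$ tend to zero. If $e_m\leq0$, then (\ref{master}) gives $\Omega-\Omega_N=\mathcal N\Delta^2\ln(Q^2/4\varepsilon_0)$ for this and all larger $Q$. Since $\Omega$ is continuously differentiable, this is not a minimum. Hence $e_m>0$.

We next show that eventually $e_m\leq\eta\Delta$, for any fixed $0<\eta<1$. Suppose otherwise. Raising $\ln Q^2$ by $[2+o(1)]e_m$ removes the integral in (\ref{master}) from all layers, at a cost $[2+o(1)]\mathcal N\Delta^2e_m$.

To bound the gain, keep only amplitudes $\Delta'\geq(1-\eta/4)\Delta$ and layers within a distance $\frac12\min(1,\sqrt{e_m/\lambda'})$ of the maximum of $e$. There the excess is at least $e_m/2$. For $h_*<h'<h_*+e_m/2$, restrict (\ref{omega}) to $2e_m/\eta<E<4e_m/\eta$. On this range the radicand is positive and of order $e_m/\eta$, and $\int dx/E\geq\ln2$. Hence $\omega(h')$ is at least a constant times $\sqrt{\eta/e_m}$. The gain is therefore at least
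\[
C_\eta\,\mathcal N\Delta^2\,\frac{e_m}{\sqrt{\max(e_m,\lambda')}},\qquad C_\eta>0 .
\]
This eventually exceeds the cost, which is a contradiction.

Because $e$ is linear in $h$, the bound $e\leq\eta\Delta$ extends to all points in the average (\ref{sum}). Where $e<0$ we have $\partial_\Delta f=0$. Where $e>0$, we deform the loop around the positive interval of $p$ into a loop around its other two roots. With $y=-e^{-t}$, $x=M+\Delta\sinh t$ and $E=\Delta\cosh t$, this gives for small $\eta$
\begin{equation}
\omega=\frac1{2\pi}\left|\oint_{|t|=1}\frac{dt}{\sqrt{(E+h)^2-Q^2x}}\right|,\qquad
(E+h)^2-Q^2x=2\Delta\left[\cosh t-1+\frac e\Delta+o(1)\right].
\end{equation}
The radicand has exactly two zeros inside the circle and is of order $\Delta$ on it. Thus $\omega=\Delta^{-1/2}[1+o(1)]$ at $e=0^+$, and $|\partial_\Delta\omega|\leq C\Delta^{-3/2}$ with $C$ independent of $\eta$. Differentiating (\ref{master}) gives
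\[
\partial_\Delta f\geq\Delta^{-1/2}\left[1-C\eta+o(1)\right]>0
\]
for small $\eta$. The sum rule (\ref{sum}) now yields $\partial\Omega/\partial b^2>0$, so $b=0$.

Finally, we apply $e\leq\eta\Delta$ to the layer $\nu=\nu_0$. With (\ref{hstar}) and $Q^2\leq4\varepsilon_0$, this gives
\begin{equation}
\zeta+\Delta/2\leq Q\sqrt{\nu_0-Q^2/4}\leq\zeta_T .
\label{cont}
\end{equation}

\subsection{The transverse and skewed ground states}

For (v), fix $\delta$ and $\varepsilon_0$ and let $\mu\to\infty$. Then $\delta/\Delta_0\to0$, so $b\to0$ along every sequence. The two preceding subsections rule out any sequence of paired ground states with $Q_z\neq0$, which proves the existence of $\mu_0$.

Any sequence with $\zeta\geq\zeta_T$ or $\zeta\to1$ has a vanishing limiting gap and obeys (\ref{cont}). For large $\mu$, pairing therefore requires $\zeta<\zeta_T$, and $\Delta\leq2(\zeta_T-\zeta)$ near that line. Conversely, for $\zeta<\zeta_T$ we have $F_T<\ln\varepsilon_0$, so the ground state is paired. For $\zeta>1/\sqrt2$ the BCS minimum of $W_0$ is positive, so the limiting $a$ is nonzero and the state is FFLO-T.

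For (vi), we have $\delta/\Delta_0\to1$, $\zeta\to1$ and $\zeta_T<\delta<\zeta<\zeta_c$. The ground state is paired, and its gap vanishes in the limit. The case $(a,b)\to(1,0)$ contradicts (\ref{cont}). Hence $b\to\delta$, and $Q_z\neq0$.

Suppose that $Q=0$. Then (\ref{blocked}) gives
\[
f=2G(h,\Delta)-\ln\left[\left(\nu+\sqrt{\nu^2+\Delta^2}\right)/2\right].
\]
By (\ref{add}), the expansion (\ref{local}) then holds for $F(\Delta',0,q)$ with $a$ replaced by $\Delta'$. Define
\[
\Phi_1=\inf_{s>0}\frac{2}{s^2}\int_0^s\Phi(s')\,s'\,ds' .
\]
We have $\Phi_1>\Phi_*$, because $\Phi$ has a single minimum, $\Phi(0)=1$ and $\Phi(\infty)=\infty$. Using (\ref{S}) at $\zeta_c$ to eliminate $\ln\varepsilon_0$, we obtain
\[
\frac{\Omega-\Omega_N}{\mathcal N\Delta^2}\geq2\sqrt{\frac{2(\zeta_c-\delta)}{\delta}}\left[\sqrt\gamma\,\Phi_1-\Phi_*+o(1)\right].
\]
This is positive for $\gamma>\gamma_1=(\Phi_*/\Phi_1)^2$, which is impossible for a ground state. Hence $Q\neq0$, and the state is FFLO-S.

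\end{document}
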